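\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Tangle Solutions for Integrases]{A Short Proof of the Classification of Tangle Solutions for Integrases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\oc}{O_c}
\newcommand{\of}{O_f^k}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}^3}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\section*{Abstract}

Integrase proteins turn unknotted circular DNA into torus knots and links. Buck and Verjovsky Marcotte classified the solutions of the two systems of tangle equations, direct and inverted, that describe this reaction. Three classes are shared by both systems, and a fourth, containing a Montesinos tangle, belongs to the inverted system alone.

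We give a short proof that treats the two systems together. Like the original, it uses the work of Kronheimer, Mrowka, Ozsv\'ath and Szab\'o on lens space surgeries. It replaces the case analysis of the constituent tangles, the Cyclic Surgery Theorem and the theory of generalized Montesinos tangles by a few elementary arguments and the uniqueness of the strong inversion of the trefoil.

\section{Introduction}

A site-specific recombinase cuts DNA at two short sites and reconnects the ends. When the molecule is circular, the knot or link that results carries information about what the protein did. The tangle model of Ernst and Sumners~\cite{ES} extracts this information. It regards the reaction as the replacement of a tangle $P$ by a tangle $R$, so that each observed reaction gives a pair of equations. See~\cite{MV} for a survey.

\subsection{The integrase equations}

For the integrases, such as Flp and Cre, the rest of the molecule consists of a fixed tangle $\oc$ and a tangle $\of$ that varies with the product. The equations are
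\begin{equation}\label{system}
\begin{aligned}
N(\of+\oc+P)&=b(1,1), &&\text{the unknot},\\
N(\of+\oc+R)&=b(\pm m_k,1), &&\text{a $(2,\pm m_k)$ torus knot or link},
\end{aligned}
\end{equation}
for $k\in\{0,1,2,3\}$. Here $m_k=2k$ in the \emph{direct} system and $m_k=2k+1$ in the \emph{inverted} system. Each product may have either handedness, and nothing is assumed about the tangles. Put $O^k=\of+\oc$.

\begin{THM}[Buck and Verjovsky Marcotte~\cite{BV2}]\label{main}
In every solution of either system, $\oc$ is integral. Up to compensating twists, the solutions of the direct system fall into three classes.
\begin{enumerate}
\item[1.] $P=(\infty)$, while $R$ and all the $\of$ are integral.
\item[2.] $P$ is integral. At most one $\of$ is $(\infty)$, at most two are integral, and each of the others is a vertical tangle plus a (possibly zero) integral tangle. The tangle $R$ also has one of these three forms. If $\of=(\infty)$ then, unless $k=0$, $R$ is neither $(\infty)$ nor integral.
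\item[3.] $P$ and $R$ are strictly rational. At most one $\of$ is integral, and the others are strictly rational.
\end{enumerate}
The inverted system has these three classes and exactly one more.
\begin{enumerate}
\item[4.] For a sign $\eps$ and $p\in\{0,1\}$, we have $P=\eps(p)$ and $R=\eps(p+1)$; the tangle $O^2$ is the prime Montesinos tangle $-\eps(\frac12,\frac23,p-1)$; and for $k\neq2$, $O^k$ is $\eps(-p+\frac1{2k})$ or $-\eps(p+\frac1{2k+2})$.
\end{enumerate}
\end{THM}

Moving the twists of $\oc$ into $\of$ makes $\of=O^k$, which is how Class~4 is written in~\cite{BV2}. Compensating twists are defined in Section~2. We deduce Theorem~\ref{main} from Theorem~\ref{all}, which lists every solution. Two points in the wording of~\cite{BV2} need care, and we discuss them at the end of Section~5.

The original proof, the only one we know of, occupies two papers. The first~\cite{BV1} draws on the rationality of $P$ and $R$ from~\cite{ES} and on a theorem of Hirasawa and Shimokawa~\cite{HS}. It then works through a table of possible types for $\of$, $\oc$ and $P$, leaving one case open. The second~\cite{BV2} divides that case among torus, satellite and hyperbolic knots, and applies the Cyclic Surgery Theorem~\cite{CGLS} and the work of Kronheimer, Mrowka, Ozsv\'ath and Szab\'o~\cite{KMOS}. It identifies the surviving tangle using Ernst's description of tangles with Seifert fibered covers and his algorithm for solving tangle equations~\cite{E1,E2}.

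Our proof uses no result of~\cite{BV1,BV2}. Of the tools just listed it keeps only~\cite{KMOS}, from which we quote the main theorem and the corollary used in~\cite{BV2}. We do not simplify that input. The savings come from three changes. We compare the equations for different $k$ at the outset, which shows by elementary means that all the surgeries are integral. We recognize the exceptional tangle by a uniqueness argument, so that we never have to solve for it. And we split $O^k$ into its summands only after it is known, when no cases remain to be tabulated.

Section~2 collects the facts we need about tangles. Section~3 describes the model and states the results we quote. Section~4 determines the constituent tangles, and Section~5 sorts the solutions into classes.

\section{Tangles, Twists and Double Branch Covers}

A \emph{tangle} is a ball containing two disjoint properly embedded arcs with endpoints NW, NE, SW, SE, taken up to isotopy fixing the boundary. We write $A+B$ for the horizontal sum, $A\star B$ for the vertical sum, $-A$ for the mirror image and $N(A)$ for the numerator closure. Note that $N(A+B)=N(B+A)$.

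Rational tangles $(x)$ are classified by their fractions $x\in\Q\cup\{\infty\}$~\cite{Con}, which we write in lowest terms. Adding $(n)$ on either side adds $n$ to $x$, and a vertical sum with $(\frac1n)$ adds $n$ to $1/x$. The tangle $(x)$ is \emph{integral} if $x\in\Z$, \emph{strictly rational} if $x\in\Q\setminus\Z$, and \emph{vertical} if $x=\frac1n$ with $|n|>1$. The \emph{distance} between $(\frac pq)$ and $(\frac rs)$ is $|ps-qr|$. A tangle is \emph{prime} if it is neither rational nor locally knotted. The Montesinos tangle $(x,y,z)$ is $(x)+(y)+(z)$, and the four-plat $b(n,1)$ is $N((n))$.

In $N(O+Q)$ we may create two cancelling half-twists and give one to each tangle. This replaces the pair $(O,Q)$ by one of
\begin{gather*}
(O+(-1),\ (1)+Q),\qquad ((-1)+O,\ Q+(1)),\\
(O\star(-1),\ Q\star(1)),\qquad ((-1)\star O,\ (1)\star Q).
\end{gather*}
A \emph{transfer} is a sequence of these moves and their inverses. It changes neither the link nor the homeomorphism type of either tangle. We apply a transfer to a solution by applying it to all the pairs $(O^k,P)$ and $(O^k,R)$ at once. \emph{Up to compensating twists} means up to transfers and the exchange of horizontal twists between $\oc$ and the $\of$. This is the convention of~\cite{BV2}; for normalizations of this kind see also Darcy~\cite{Dar} and Baker and Buck~\cite{BB}. Transfers have two useful properties.

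\begin{enumerate}
\item[(T1)] A transfer acts on the fractions of $Q$ and of $-O$, when these tangles are rational, by the same element of $SL_2(\Z)$. In particular it preserves distances. Every element occurs, because the moves act by the generators $x\mapsto x+1$ and $x\mapsto x/(x+1)$.
\item[(T2)] If there is an orientation-preserving homeomorphism of pairs from $O$ to $O'$, then some transfer takes $O$ to $O'$. Indeed, each move reparametrizes $\partial O$ by a half-twist, and these half-twists generate the mapping class group of the sphere with four marked points.
\end{enumerate}

\subsection{Double Branch Covers}

The double branch cover $\wt A$ of a tangle $A$ is an orientable manifold with torus boundary. We use the following standard dictionary (see~\cite{Lic,ES}). Orientations are ignored unless they are mentioned.

\begin{enumerate}
\item[(D1)] $A$ is rational if and only if $\wt A$ is a solid torus. The double branch cover of $N(A+B)$ is $\wt A\cup\wt B$. That of $b(\pm m,1)$ is $L(m,1)$, where $L(0,1)=S^1\times S^2$, $L(1,1)=S^3$ and $L(2,1)=\RP$.
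\item[(D2)] There is a basis of $H_1(\partial\wt A)$ in which the cover of $N(A+(\frac pq))$ is the Dehn filling of $\wt A$ along $(p,q)$. The boundary of a summing disk lifts to two curves of slope $(1,0)$. If $A=(\frac ab)$, the meridian of $\wt A$ is $(-a,b)$, so this filling has first homology $\Z/(aq+bp)$.
\end{enumerate}

The next lemma is well known (compare~\cite{Qua}).

\begin{lem}\label{sum}
If $A+B$ is a rational tangle other than $(\infty)$, then one summand is integral and the other is rational.
\end{lem}

\begin{proof}
The summing disk lifts to an annulus $F$ that cuts the solid torus $\wt{A+B}$ into $\wt A$ and $\wt B$. By (D2) the core of $F$ is homotopically nontrivial in this solid torus. So $F$ is incompressible, and hence boundary parallel. One of the two pieces is therefore a solid torus having the core of $F$ as a longitude. By (D1) and (D2) the corresponding summand is integral. Undoing its twists in $A+B$ leaves the other summand, which is thus rational.
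\end{proof}

\section{The Model}

\subsection{Two Systems}

In~\eqref{system}, $P$ contains the two sites before recombination and $R$ contains them afterwards. The tangle $\oc$ is DNA that the protein holds without altering, and $\of$ is the unbound DNA. Sites that orient the circle in the same way (direct repeats) give two-component links, and sites that orient it oppositely (inverted repeats) give knots. Thus
\[
(m_0,m_1,m_2,m_3)=(0,2,4,6)\quad\text{or}\quad(1,3,5,7).
\]
Since the substrate is a knot, $O^k$ has no closed component and is a tangle. Since the four products are distinct, the $O^k$ are distinct and $P\neq R$.

\subsection{Strategy}

If $P$ is rational and $N(O+P)$ is the unknot, then $\wt O$ is the exterior of a knot in $S^3$, and this knot is trivial exactly when $O$ is rational. Replacing $P$ by a rational tangle $R$ performs a surgery on the knot. The surgery is integral exactly when $P$ and $R$ are at distance one. Our plan is to reach this situation first, and then to apply the following results.

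\begin{thm}[{\cite[Theorem 1.1 and Corollary 8.4]{KMOS}}]\label{kmos}
Let $K\subset S^3$ be a nontrivial knot and $U$ the unknot.
\begin{enumerate}
\item[(a)] For $r\in\Q$, there is no orientation-preserving homeomorphism from $S^3_r(K)$ to $S^3_r(U)$.
\item[(b)] If $S^3_n(K)$ is a lens space for an integer $n$ with $|n|<9$, then $K$ is a trefoil.
\end{enumerate}
\end{thm}

The cases of (a) that concern $S^1\times S^2$ and $S^3$ are earlier theorems of Gabai~\cite{Gab} and of Gordon and Luecke~\cite{GL}. We also need two classical facts about the trefoil. Recall that a \emph{strong inversion} of a knot is an orientation-preserving involution of $S^3$ that maps the knot to itself, reversing its direction.

\begin{thm}\label{trefoil}
Let $K$ be the right-handed trefoil.
\begin{enumerate}
\item[(a)] \textup{(Moser~\cite{Mos})} $S^3_{p/q}(K)$ is $S^3$ or a lens space exactly when $|p-6q|=1$, and it is then $L(|p|,4q)$.
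\item[(b)] \textup{(Schreier; see Sakuma~\cite[Proposition 3.1]{Sak})} Any two strong inversions of $K$ are conjugate by an orientation-preserving homeomorphism of $(S^3,K)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{surgery}
Let $X$ be the exterior of a nontrivial knot $K\subset S^3$.
\begin{enumerate}
\item[(i)] No non-meridional filling of $X$ is $S^1\times S^2$, $S^3$ or $L(3,1)$.
\item[(ii)] If an integral filling of $X$ is $L(m,1)$ with $0\le m\le7$, then $K$ is a trefoil, $m=5$, and no other filling of $X$ is $L(5,1)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $S^3_r(K)$ is one of the manifolds in (i), then by homology $S^3_r(U)$ is the same one. The homeomorphism can be taken to preserve orientation. For $S^1\times S^2$ and $S^3$, compose with a reflection if necessary. For $L(3,1)$, the linking form distinguishes the two orientations, and the linking form of $S^3_r(K)$ depends only on $r$. This contradicts Theorem~\ref{kmos}(a).

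In (ii), $m\ge2$ by (i), so $K$ is a trefoil by Theorem~\ref{kmos}(b). We may suppose it is right-handed. Its only lens space surgeries of order between $2$ and $7$ have slopes $5$ and $7$. They give $L(5,4)\cong L(5,1)$ and $L(7,4)\not\cong L(7,1)$.
\end{proof}

\section{The constituent tangles}

Throughout this section we fix a solution of either system.

\subsection{$P$ and $R$ are rational}

This fact is due to Ernst and Sumners~\cite{ES}, and the incompressible torus argument with which we begin goes back to Lickorish~\cite{Lic}. We handle the direct system by passing to a further double cover.

\begin{thm}\label{rational}
The tangles $P$ and $R$ are rational.
\end{thm}

\begin{proof}
Let $T$ be one of $P$, $R$, $O^k$. If $\partial\wt T$ is compressible, then $\wt T=(S^1\times D^2)\#Y$, and $Y$ is a connected summand of every closed $3$-manifold containing $\wt T$. Now $\wt P$ and $\wt{O^k}$ lie in $S^3$, while $\wt R$ lies in the two distinct irreducible manifolds $L(m_2,1)$ and $L(m_3,1)$. So $Y=S^3$ and $T$ is rational.

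Suppose that $Q\in\{P,R\}$ is not rational, so that $M=\wt Q$ has incompressible boundary. The manifold $\wt{O^k}\cup M$ has cyclic fundamental group, so it contains no incompressible torus. Hence $\partial\wt{O^k}$ is compressible, and $O^k$ is rational. The distinct tangles $O^0$ and $O^1$ therefore give fillings $M(\alpha)$ and $M(\beta)$ along distinct slopes. If $Q=P$, both fillings are $S^3$. If $Q=R$ in the inverted system, they are $S^3$ and $L(3,1)$. Each possibility contradicts Corollary~\ref{surgery}(i).

There remains $Q=R$ in the direct system, where $M(\alpha)=S^1\times S^2$ and $M(\beta)=\RP$. View $M$ as the exterior of a knot in $S^1\times S^2$ with meridian $\alpha$ and winding number $w\ge0$. The homology sequence of the pair $(S^1\times S^2,M)$ reads
\[
\Z\xrightarrow{\ w\ }\Z\longrightarrow H_1(M)\longrightarrow\Z\longrightarrow0 .
\]
Thus $H_1(M)=\Z\oplus\Z/w$, where $\alpha=(0,1)$ and a longitude has first coordinate $w$. The first coordinate of $\beta$ is then $\pm\Delta w$, with $\Delta=|\alpha\cdot\beta|$. So $H_1(M(\beta))=\Z/2$ has a presentation matrix of determinant $\pm\Delta w^2$, and therefore $w=1$ and $\Delta=2$.

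Hence $H_1(M)=\Z$ is generated by a curve in $\partial M$, and both $\alpha$ and $\beta$ are even. The connected double cover $M'$ of $M$ thus has a single boundary torus, and the covering extends over both fillings. So $M'$ has fillings that doubly cover $\RP$ and $S^1\times S^2$, namely $S^3$ and $S^1\times S^2$. As $\partial M'$ is incompressible, this again contradicts Corollary~\ref{surgery}(i).
\end{proof}

\subsection{$P$ and $R$ are at distance one}

Here we exploit the fact that the same $P$ and $R$ serve for every $k$.

\begin{thm}\label{distance}
The distance between $P$ and $R$ is one.
\end{thm}

\begin{proof}
By (T1) we may assume that $P=(\infty)$ and $R=(\frac ad)$, where $d\ge1$ is the distance. Then $\wt{O^k}$ is a knot exterior with meridian $(1,0)$, so its null-homologous longitude is $(n_k,1)$ for some integer $n_k$. Filling along $(a,d)$ gives first homology $\Z/(a-n_kd)$. Hence
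\[
a\equiv\pm m_k \pmod d\qquad\text{for each }k .
\]
In the direct system $m_0=0$, so $d$ divides $a$ and $d=1$.

In the inverted system $a\equiv\pm1$ and $a\equiv\pm3 \pmod d$. So $d$ divides $4$, and $R=(\pm\frac1d)+(n)$ for some integer $n$. Suppose $d$ is $2$ or $4$. Changing half of the $d$ vertical crossings turns $R$ into $(\infty)+(n)=P$. Taking $k=3$, we see that $b(\pm7,1)$ can be unknotted by at most two crossing changes. This is impossible, because its signature is $\pm6$ and a crossing change alters the signature by at most $2$~\cite{Mur}.
\end{proof}

\subsection{$O^k$ is rational, with one exception}

We first exhibit the exception. Let
\[
E=\left(-\tfrac12\right)+\left(\tfrac13\right)=-\left(\tfrac12,\tfrac23,-1\right).
\]
A transfer of vertical twists gives $N((\frac1u)+(\frac1v))=N((\frac1{u+v})+(\infty))$, the closed $2$-braid with $u+v$ half-twists. Therefore
\begin{equation}\label{E}
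N(E+(0))=b(1,1),\qquad
N(E+(1))=N\left(\left(\tfrac12\right)+\left(\tfrac13\right)\right)=b(\pm5,1).
\end{equation}
The second equation shows that $E\neq(\infty)$, so $E$ is not rational by Lemma~\ref{sum}. The first shows that $E$ is not locally knotted. Thus $E$ is prime.

The next proof rests on the familiar correspondence between strong inversions and their quotient tangles; see Watson~\cite{Wat}. Baker and Buck~\cite{BB} make similar use of the uniqueness of such quotients.

\begin{thm}\label{exception}
If $O^k$ is not rational, then the system is the inverted one and $k=2$. Moreover, after a transfer, $O^2=\eps E$, $P=(0)$ and $R=(\eps)$ for some sign $\eps$.
\end{thm}

\begin{proof}
By Theorems~\ref{rational} and~\ref{distance}, $\wt{O^k}$ is the exterior of a nontrivial knot with an integral filling $L(m_k,1)$. By Corollary~\ref{surgery}(ii) the knot is a trefoil and $m_k=5$. This proves the first statement. The same argument applied to~\eqref{E} shows that $\wt E$ is a trefoil exterior. Choose $\eps$ so that the trefoils belonging to $O^2$ and to $\eps E$ have the same handedness.

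The covering involution of $S^3=\wt{O^2}\cup\wt P$ reverses a core of the solid torus $\wt P$. So it is a strong inversion of the trefoil, and $O^2$ is the quotient of the complement of an invariant regular neighborhood of that knot. The same description applies to $\eps E$. By Theorem~\ref{trefoil}(b), or its mirror image, and the uniqueness of regular neighborhoods, there is an orientation-preserving homeomorphism from $O^2$ to $\eps E$.

By (T2) we may now assume that $O^2=\eps E$. According to Corollary~\ref{surgery}, only one filling of its cover is $S^3$ and only one is $L(5,1)$. Comparison with~\eqref{E}, or its mirror image, gives $P=(0)$ and $R=(\eps)$.
\end{proof}

The rational $O^k$ are given by a single formula.

\begin{lem}\label{formula}
Let $P=(\frac pq)$ and $R=(\frac rs)$, with $ps-qr=1$. A rational tangle $O^k$ satisfies the $k$th pair of equations~\eqref{system} if and only if
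\begin{equation}\label{Ok}
O^k=\left(\frac{e_kp-r}{s-e_kq}\right),\qquad e_k=\pm m_k .
\end{equation}
The product is then $b(e_k,1)$.
\end{lem}

\begin{proof}
Suppose first that $P=(\frac10)$ and $R=(\frac01)$, and let $O^k=(\frac ab)$. By (D2) the two equations force $|b|=1$ and $|a|=m_k$. Conversely, $N((e_k)+(\infty))$ is the unknot and $N((e_k)+(0))=b(e_k,1)$. The general case follows from (T1), since $x\mapsto(px+r)/(qx+s)$ takes $\infty$, $0$ and $-e_k$ to $\frac pq$, $\frac rs$ and the negative of the fraction in~\eqref{Ok}.
\end{proof}

We may take $q\ge0$. Write $d_k=s-e_kq$ for the denominator in~\eqref{Ok}, which is in lowest terms. If $q=0$ then $d_k=\pm1$. If $q\geq1$ then
\begin{equation}\label{dk}
O^k=\left(-\frac pq+\frac1{qd_k}\right),\qquad
|d_k-d_j|\ \ge\ q\,|m_k-m_j|\ =\ 2q\,|k-j| .
\end{equation}

\subsection{$\oc$ is integral}

\begin{thm}\label{oc}
The tangle $\oc$ is integral.
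\end{thm}

\begin{proof}
Suppose not. By Theorem~\ref{exception}, the distinct tangles $O^0$, $O^1$ and $O^3$ are rational, so at least two of them have finite fractions. For each finite one, Lemma~\ref{sum} shows that $\of$ is integral and $\oc$ is strictly rational. The finite fractions therefore differ from one another by nonzero integers, and have $|d_k|\ge2$. In particular $q\geq1$.

By~\eqref{dk}, each of these fractions lies within $1/|d_k|\le\frac12$ of $-\frac pq$. Two of them can differ by a nonzero integer only if both have $|d_k|=2$. An infinite fraction has $d_k=0$. Hence $|d_3-d_0|\le4$, whereas~\eqref{dk} gives $|d_3-d_0|\ge6$.
\end{proof}

\section{Solutions}

\begin{thm}\label{all}
Tangles $P$, $R$, $\oc$ and $\of$ solve~\eqref{system} if and only if $\oc$ is integral and one of the following holds.
\begin{enumerate}
\item[(A)] $P=(\frac pq)$ and $R=(\frac rs)$ with $ps-qr=1$, and every $O^k$ is given by~\eqref{Ok}.
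\item[(B)] The system is the inverted one and, after a transfer, $P=(0)$, $R=(\eps)$, $O^2=\eps E$, and $O^k$ is $\eps(\frac1{2k})$ or $-\eps(\frac1{2k+2})$ for each $k\neq2$.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity follows from Theorems~\ref{rational}, \ref{distance}, \ref{exception} and~\ref{oc}, together with Lemma~\ref{formula}. For (B) the lemma is applied with $(p,q,r,s)=(0,1,-1,-\eps)$, which gives $O^k=(-1/(\eps+e_k))$ with $e_k=\pm(2k+1)$. Sufficiency follows from Lemma~\ref{formula} and~\eqref{E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We sort the solutions of type (A) by the value of $q\ge0$. Since $\oc$ is integral, $\of$ differs from $O^k$ by an integer and has the same denominator $d_k$.

\smallskip
\noindent\textbf{Class 1: $q=0$.} Here $P=(\infty)$ and $d_k=s=\pm1$, so $R$ and all the $\of$ are integral.

\smallskip
\noindent\textbf{Class 2: $q=1$.} Here $P=(p)$, $R=(p-\frac1s)$ and $O^k=(-p+\frac1{d_k})$. Each of $R$ and $\of$ is thus $(\infty)$, integral, or vertical plus integral, according as its denominator is $0$, $\pm1$, or anything else. The $d_k$ are distinct, so at most one is $0$ and at most two are $\pm1$. If $d_k=0$ then $|s|=m_k$, and $m_k\geq2$ unless $k=0$.

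\smallskip
\noindent\textbf{Class 3: $q\ge2$.} Here $P$ is strictly rational. The integers $s$ and $d_k$ are prime to $q$, so they are nonzero. By~\eqref{dk} the $d_k$ differ by at least $4$, so at most one $\of$ is integral and the rest are strictly rational. If $|s|\ge2$, then $R$ is strictly rational and the solution lies in Class~3. If $|s|=1$, we use (T1) to transfer to $P=(\infty)$, $R=(0)$, which lies in Class~1.

\smallskip
\noindent\textbf{Class 4 (inverted system only).} Type (B) is Class~4 with $p=0$, and transferring one horizontal twist gives $p=1$. Because $O^2$ is prime, no compensating twists carry these solutions into another class.

\smallskip
Finally, every class occurs. For the first three, take $(P,R)$ to be $((\infty),(0))$, $((0),(\infty))$ and $((\frac12),(\frac13))$ in~(A). The signs of the $e_k$, and $\eps$ in~(B), are free, so the handedness of each product can be prescribed.
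\end{proof}

We close this section with the two points of wording mentioned in the Introduction. First, the exception for $k=0$ in Class~2 must be read as covering $R=(\infty)$ as well as integral $R$. Indeed, if $O_f^0=(\infty)$ then $|s|=m_0$, so $R$ is $(\infty)$ in the direct system and integral in the inverted one. The first situation appears among the examples of~\cite[Section 5]{BV2}.

Second, the qualification ``up to compensating twists'' is needed even for rational solutions. The tangles $P=(\frac12)$, $R=(0)$ and $O^k=(e_k/(1-2e_k))$ solve either system, but as written they lie in none of the classes. The proof above shows that solutions with $P$ strictly rational and $R$ integral are the only rational ones for which this happens.

\section{Conclusion}

Formula~\eqref{Ok} accounts for the first three classes at once. They are the images under transfers of the solutions $P=(\infty)$, $R=(0)$, $O^k=(\pm m_k)$, and they differ only in how twists are divided between the sites and the rest of the molecule. The fourth class comes from the surgery on the trefoil that yields $L(5,1)$. This is why it appears only for inverted sites, and only at the five-crossing product.

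\subsection{Further products}

If equations with $k>3$ are added to either system, $P$ and $R$ remain rational and at distance one, and $\oc$ remains integral. Each new $O^k$ is then either given by~\eqref{Ok}, or covered by the exterior of a nontrivial knot with an integral surgery to $L(m_k,1)$. Extending the classification thus requires only the corresponding extension of Corollary~\ref{surgery}(ii).

\end{document}
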